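\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Stable Maxima for Nonholonomic Systems]
{Stable Maxima of the Potential for Nonholonomic Mechanical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Hagedorn's converse of the Lagrange--Dirichlet theorem does
not extend to nonholonomic mechanics. For a particle in Euclidean space
subject to the standard contact constraint, we construct a smooth potential
whose only critical point is a strict global maximum and is nevertheless
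Lyapunov stable. The potential is axially symmetric and real analytic away
from the equilibrium. We also prove that a symmetric potential with a stable
maximum must be flat there. The construction is applied to the Suslov top.
\end{abstract}

\maketitle

\section{Introduction}

The classical stability problem in mechanics concerns a lagrangian
\begin{equation}\label{lag}
L(q,\dot q)=\frac12\,|\dot q|^2-V(q)
\end{equation}
on a Riemannian manifold, and a critical point $q_0$ of the potential $V$.
By the {\bf Lagrange--Dirichlet theorem}, the equilibrium at $q_0$ is stable
if $q_0$ is a strict local minimum. The {\bf inversion problem}, which goes
back to Lyapunov, asks when the absence of a minimum forces instability (see
\cite{Negrini} for a survey).

For analytic potentials, solutions of this problem have appeared very
recently \cite{Yuan,Res}. For smooth potentials the absence of a minimum is
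not enough, as Painlev\'e showed by means of a sequence of potential
barriers accumulating at $q_0$ \cite{Painleve}. The basic positive result in
the smooth category is {\bf Hagedorn's theorem}: a local maximum of $V$ is
always unstable, however degenerate it may be \cite{Hagedorn,Taliaferro}.

The same problem arises for nonholonomic systems, in which the velocities
must lie in a non-integrable distribution $D$. Energy is still conserved, so
the Lagrange--Dirichlet theorem remains true. In the converse direction, the
linear theory is classical \cite{NF}, and Kozlov \cite{Kozlov} proved
instability when the first nontrivial Taylor form of $V$, restricted to
$D_{q_0}$, has no minimum. Extensions and other criteria can be found in
\cite{Vinner,Sos,CVDO}. It is conjectured in \cite{Vinner} that instability
holds whenever the restriction of $V$ to the constraint plane has no
minimum. In view of Painlev\'e's example, for smooth potentials one can hope
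for such a statement only under a hypothesis like Hagedorn's. But
Hagedorn's proof is variational, and nonholonomic motions are in general not
extremals of the action. As far as we know, it has remained undecided
whether a maximum of the potential of a nonholonomic system must be
unstable, even when the maximum is strict and there are no other critical
points.

In this paper we answer this question in the negative. The system is one of
the simplest in the subject: a unit mass in Euclidean $\R^3$ subject to
\begin{equation}\label{con3}
\dot z=q_1\dot q_2-q_2\dot q_1 .
\end{equation}
We construct a $C^\infty$ potential, real analytic outside the origin, whose
only critical point is a strict global maximum at the origin, and for which
this equilibrium is Lyapunov stable (Theorem \ref{main}). The same holds in
every odd dimension greater than three. Any two points are joined by a curve
satisfying (\ref{con3}), and conservation of energy allows a motion of
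positive energy to go anywhere, so the confinement is purely dynamical. Our
potential is axially symmetric, and within this class the result is sharp: a
maximum is unstable as soon as one derivative of $V$ does not vanish there
(Corollary \ref{sharp}).

The method is to pass to the quotient by the rotations. There the motions
solve the equations of an unconstrained system in a half-plane, with a
potential that depends on the energy and vanishes on the axis. This system
can have a periodic orbit which leaves the origin, comes to rest at another
point of the axis, and returns. The invariant tori around such an orbit take
over the role of Painlev\'e's barriers. A related phenomenon for magnetic
forces, namely a stable equilibrium at a flat isolated zero of the field,
has been found by Enciso and Peralta-Salas \cite{EP}.

\section{Preliminaries}

\subsection{Natural systems and the Jacobi metric}

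All objects are of class $C^\infty$. A function is {\bf flat} at a point if
all its derivatives of positive order vanish there.

\begin{definition}
An equilibrium is {\bf (Lyapunov) stable} if each of its neighborhoods in
phase space contains, for all $t\geq0$, every motion starting in some
smaller neighborhood. Otherwise it is {\bf unstable}.
\end{definition}

By the Maupertuis principle \cite{Arnold}, the motions of (\ref{lag}) with
energy $E$ in the region $V<E$ are, up to parametrization, the geodesics of
the {\bf Jacobi metric} $(E-V)|dq|^2$. Let us recall how this gives
Hagedorn's theorem. Suppose that $V\leq V(q_0)=0$ on a small closed ball
around $q_0$. For each $E>0$, a shortest path in the Jacobi metric from
$q_0$ to the boundary is a geodesic. Hence some motion leaves $q_0$ with the
arbitrarily small speed $\sqrt{2E}$ and reaches the boundary.

We shall use the Maupertuis principle in the plane, with coordinates
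$w=(x,z)$.

\begin{definition}
Given a function $W$ on a region of $\R^2$, a {\bf $W$-trajectory} is a
solution of
\begin{equation}\label{planar}
\ddot w=\nabla W(w),\qquad \frac12|\dot w|^2=W(w).
\end{equation}
\end{definition}

These are the orbits of the hamiltonian $H_W=\frac12|p|^2-W$ on the level
$H_W=0$. Where $W>0$ they trace the geodesics of $W|dw|^2$, that is, the
curves whose Euclidean curvature $k$ with respect to a unit normal $\nu$ is
\begin{equation}\label{curv}
k=\frac{\partial_\nu W}{2W}.
\end{equation}

\subsection{Systems with linear constraints}

Let $D$ be a distribution of constant positive rank. According to the
Lagrange--d'Alembert principle, the motions of (\ref{lag}) subject to $D$
are the curves satisfying
\begin{equation}\label{LdA}
\dot q\in D,\qquad \nabla_{\dot q}\dot q+\operatorname{grad}V\in D^\perp .
\end{equation}
These equations define a vector field on the phase space $D$. It preserves
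the energy $E=\frac12|\dot q|^2+V$, and every critical point of $V$ gives an
equilibrium \cite{Bloch,NF}. If $D$ is integrable, Hagedorn's theorem
applies on the leaf through $q_0$, so a local maximum is again unstable.

\subsection{The Heisenberg system}

Fix $m\geq1$ and consider $\R^{2m+1}=\C^m\times\R$, with coordinates $(q,z)$
and with the Euclidean scalar product $\langle\,,\rangle$. The {\bf
Heisenberg system} is given by
\begin{equation}\label{heis}
L=\frac12\left(|\dot q|^2+\dot z^2\right)-V(q,z),\qquad
\dot z=\langle iq,\dot q\rangle .
\end{equation}
For $m=1$ the constraint is (\ref{con3}). Equations (\ref{LdA}) become
\begin{equation}\label{heiseq}
\ddot q=-\nabla_qV-\lambda\, iq,\qquad \ddot z=-V_z+\lambda ,
\end{equation}
with a multiplier $\lambda$. We put
\[
R=\sqrt{1+|q|^2},\qquad x=R-1,\qquad
N(x)=1-\frac1{(1+x)^2}=\frac{|q|^2}{R^2}.
\]
The map $(q,z)\mapsto w=(x,z)$ is real analytic and proper, its image is the
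half-plane $x\geq0$, and only the origin is sent to $w=0$. We call $V$ {\bf
symmetric} if
\[
V(q,z)=-\Phi(x,z)
\]
for a smooth function $\Phi$. By Whitney's theorem on even functions
\cite{Whitney2}, this just means that $V$ depends only on $|q|$ and $z$.

When $m=1$ and $V$ does not depend on $z$, the quotient of (\ref{heis}) by
the vertical translations is known to be hamiltonian after a change of time
\cite{BBM}. Our potentials have to depend on $z$, and we use the rotations
instead.

\begin{theorem}\label{reduction}
Let $V=-\Phi(x,z)$ be symmetric. Along every motion of (\ref{heis}) the
quantity
\[
c=|q|^2|\dot q|^2-\langle q,\dot q\rangle^2-\langle iq,\dot q\rangle^2
\]
is constant. If $E$ is the energy of the motion, then $w(t)$ is a
$W$-trajectory for
\begin{equation}\label{W}
W=N(x)\bigl(E+\Phi(x,z)\bigr)-\frac{c}{2(1+x)^2}.
\end{equation}
\end{theorem}

\begin{proof}
We have $-\nabla_qV=\Phi_x\,q/R$, so $\ddot q$ is a complex multiple of $q$.
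In complex coordinates, Lagrange's identity gives
$c=\sum_{a<b}|q_a\dot q_b-q_b\dot q_a|^2$, and each term of this sum is
constant. (For $m=1$ we have $c=0$.)

Differentiating the constraint we get
$\ddot z=\langle iq,\ddot q\rangle=-\lambda|q|^2$. Together with
(\ref{heiseq}) this gives $\lambda=-\Phi_z/R^2$, and therefore
\[
\ddot z=N\Phi_z=W_z .
\]
Let $T=\frac12(|\dot q|^2+\dot z^2)=E+\Phi$. Since
$R\dot x=\langle q,\dot q\rangle$, the definition of $c$ reads
$|q|^2|\dot q|^2=R^2\dot x^2+\dot z^2+c$. Adding $|q|^2\dot z^2$ to both
sides, we obtain $2|q|^2T=R^2|\dot w|^2+c$, that is,
\[
|\dot w|^2=2NT-\frac{c}{R^2}=2W .
\]
In particular, $|\dot q|^2-\dot x^2=2T-|\dot w|^2=(2T+c)/R^2$. Finally,
differentiating $R\dot x=\langle q,\dot q\rangle$ gives
$R\ddot x+\dot x^2=|\dot q|^2+|q|^2\Phi_x/R$. As $N'=2/R^3$, we conclude
that
\[
\ddot x=\frac{2T+c}{R^3}+N\Phi_x=W_x .\qedhere
\]
\end{proof}

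\begin{remark}
For $c=0$ the metric $W|dw|^2$ vanishes on the whole axis $x=0$, even when
$E>0$. A path can leave the origin along the axis at no cost, but such a
path is not a motion. This is why Hagedorn's argument cannot be applied to
the reduced system.
\end{remark}

\begin{example}[The Suslov top]\label{suslov}
Consider a rigid body with a fixed point and an axially symmetric inertia
tensor, whose angular velocity is constrained to be orthogonal to the axis
of symmetry \cite{Bloch}. On the double cover $S^3\subset\C^2$ of $SO(3)$,
and in suitable units, the system is
\[
L=\frac12|\dot u|^2-V(u),\qquad \langle iu,\dot u\rangle=0,\qquad
u=(u_1,u_2).
\]
Its equations are $\ddot u=-|\dot u|^2u-\Pi\,\nabla V$, where $\Pi$ is the
hermitian projection onto the complex line orthogonal to $u$.

Write $1-u_1=x+iz$ and suppose that $V=-\Phi(x,z)$. The first component of
the equations is
\[
\ddot u_1=-2(E+\Phi)\,u_1+(1-|u_1|^2)\nabla_{u_1}\Phi
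=\nabla_{u_1}\left[(1-|u_1|^2)(E+\Phi)\right].
\]
Since $\dot u$ is a complex multiple of $(-\bar u_2,\bar u_1)$, we also have
$|\dot u_1|^2=(1-|u_1|^2)|\dot u|^2$. Thus $w=(x,z)$ is a $W$-trajectory for
\begin{equation}\label{Wsuslov}
W=(2x-x^2-z^2)(E+\Phi).
\end{equation}
\end{example}

\section{Confinement for planar systems}

\subsection{Invariant curves of area-preserving maps}

Let $P$ be an area-preserving local diffeomorphism of $\R^2$ fixing $0$.
Suppose that $DP(0)$ is conjugate to the rotation by an angle $2\pi\omega$,
with $\omega$ irrational. In suitable symplectic polar coordinates, $P$
agrees up to higher order terms with its Birkhoff normal form
\[
(\varphi,I)\longmapsto(\varphi+2\pi\omega+\tau I,\;I).
\]
We say that the fixed point is of {\bf twist type} if, in addition,
$\tau\neq0$. We need Moser's theorem \cite{Moser} in the following form (see
also \cite[\S\S32--34]{SM}).

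\begin{theorem}[Moser]\label{moser}
Let $0$ be a fixed point of twist type of $P$, and let $\Delta$ be a
sufficiently small closed disc centered at $0$. There are a smaller disc
$\Delta_0$ centered at $0$, an integer $\ell_0$ and a
$C^{\ell_0}$-neighborhood of $P|_\Delta$ such that every smooth
area-preserving embedding $P':\Delta\to\R^2$ in this neighborhood has an
invariant Jordan curve in $\Delta$ surrounding $\Delta_0$.
\end{theorem}

This is the small twist theorem, applied on one fixed annulus around $0$.
Its smallness hypothesis is an open condition, and its intersection
hypothesis holds because $P'$ preserves area on the disc. Notice that $P'$
also preserves the closed region bounded by the invariant curve.

\subsection{Construction of a trap}

We measure the distance to the origin in $\R^2$ with the norm
\[
\rho(x,z)=\sqrt{x^2-xz+z^2},
\]
and we write $B=\{\rho\leq2\}$. The mixed term makes $\partial_x\rho$
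negative at the point $(0,1)$, and this will allow us to avoid critical
points.

\begin{theorem}\label{trap}
There exist a smooth function $\Phi_0>0$ on $\R^2$, numbers
$\delta\in(0,1)$ and $\gamma>0$, and an integer $\ell$, with the following
properties:
\begin{enumerate}
\item[(i)] $\Phi_0=1+\rho^2$ outside a compact subset of
$\{x>0,\ \delta<\rho<1\}$, and the origin is the only critical point of
$\Phi_0$;
\item[(ii)] if $W$ is smooth on $B$ and $\|W-x\Phi_0\|_{C^\ell(B)}<\gamma$,
then no $W$-trajectory starting in $\{\rho\leq\delta\}$ reaches
$\{\rho=2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1: an arc with both ends on the axis.}
Let $W_*=x(1+\rho^2)$, so that $\nabla W_*(0,z)=(1+z^2,0)$. The
$W_*$-trajectories starting at rest from $(0,0)$ and from $(0,1)$ are
\[
w_0(t)=(t^2/2,\,0)+O(t^4),\qquad w_1(t)=(t^2,\,1)+O(t^4).
\]
For small $t>0$ both lie in $x>0$, and
\[
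\rho(w_0(t))^2=t^4/4+O(t^6),\qquad \rho(w_1(t))^2=1-t^2+O(t^4).
\]
On $x>0$ we use the coordinates $(\rho,\theta)$, where
$\theta\in(-\pi/2,\pi/2)$ is the polar angle. For some $a\in(0,1/4)$,
initial pieces of $w_0$ and $w_1$ are graphs $\theta=f(\rho)$ over $(0,2a]$
and $[1-2a,1)$, respectively. Extend $f$ to a smooth function
$(0,1)\to(-\pi/2,\pi/2)$. Let $\sigma$ be its graph and put
$n=\theta-f(\rho)$. Then $(\rho,n)$ are coordinates near $\sigma=\{n=0\}$.

\smallskip
{\it Step 2: a periodic orbit over the arc.}
Fix a smooth function $\beta\geq0$, not identically zero, with support in
$(2a,1-2a)$. Fix also a cutoff $\chi$ with support in $[-1,1]$ and equal to
$1$ near $0$. We look for $\Phi_0$ in the form
\begin{equation}\label{ansatz}
\Phi_0=1+\rho^2+\chi(n/\eta)
\left[\alpha(\rho)\,n-\mu_2\,\beta(\rho)\,n^2+\mu_4\,\beta(\rho)\,n^4\right],
\end{equation}
with constants $\mu_2$, $\mu_4$ and $\eta>0$, and we put $W_0=x\Phi_0$.

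Along $\sigma$ we have $W_0=W_*>0$ and
$\partial_\nu W_0=\partial_\nu W_*+x\alpha\,\partial_\nu n$, where
$\partial_\nu n\neq0$. If $k$ is the curvature of $\sigma$, we define
\[
\alpha=\left.\frac{2kW_*-\partial_\nu W_*}{x\,\partial_\nu n}\right|_\sigma .
\]
Then $\sigma$ satisfies (\ref{curv}) for $W_0$. The end pieces of $\sigma$
already satisfy (\ref{curv}) for $W_*$, so $\alpha$ has support in
$[2a,1-2a]$. Hence, for small $\eta$, the last term of (\ref{ansatz}) has
compact support in $\{x>0,\ a<\rho<1-a\}$, and we extend it by zero.

The $W_0$-trajectory released from rest at the origin follows $w_0$, runs
along $\sigma$, follows $w_1$ backwards until it stops at $(0,1)$, and then
retraces its path. It defines a periodic orbit $\Gamma$ in the level
$H_{W_0}=0$, passing through the point $o=\{w=0,\ p=0\}$. The orbit $\Gamma$
does not depend on $\mu_2,\mu_4,\eta$, and the germ of $H_{W_0}$ along
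$\Gamma$ does not depend on $\eta$. Let $P$ be the return map of $\Gamma$ in
this energy level. We shall make its fixed point of twist type by adjusting
the normal jets, as is done for closed geodesics in \cite{KT}.

\smallskip
{\it Step 3: choice of $\mu_2$.}
The Gaussian curvature of $W_0|dw|^2$ is $-(2W_0)^{-1}\nabla^2\log W_0$.
Along $\sigma$ it equals
\[
K=K_0+\mu_2\,\frac{x\beta\,|\nabla n|^2}{W_*^2},
\]
where $K_0$ does not depend on $\mu_2,\mu_4$. Cut $\Gamma$ at the four
points where $\rho=a$ or $\rho=1-a$. At these points, the tangent space to
the energy level modulo the direction of the flow is the space of data
$(y,y')$ of normal Jacobi fields. So $DP$ is conjugate to a product of four
matrices in $SL(2,\R)$. Two of them describe the turns at the ends of
$\sigma$, and do not depend on $\mu_2$. The other two are the transfer
matrices of
\[
y''+Ky=0
\]
along $\sigma\cap\{a\leq\rho\leq1-a\}$, one for each direction.

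Lift the action of these matrices on the circle of rays to its universal
cover. For the first two we fix any lifts, and for the other two we follow
the argument of $(y,y')$ along the solutions. The rotation number of the
lifted product is a continuous function of $\mu_2$. As $\mu_2\to+\infty$, we
have $K\to+\infty$ uniformly on a fixed subarc. By Sturm's comparison
theorem, the number of zeros of a nontrivial solution tends to infinity,
uniformly in the solution. Since $(y,y')$ always crosses the line $y=0$ in
the same sense of rotation, the rotation number is unbounded. We may
therefore fix $\mu_2$ so that it is irrational. A matrix in $SL(2,\R)$ with
real eigenvalues has rational rotation number, so $DP$ is conjugate to an
irrational rotation.

\smallskip
{\it Step 4: choice of $\mu_4$.}
By isoenergetic reduction \cite{Arnold}, the flow on the energy level near
$\Gamma$ is described by a hamiltonian
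\[
F(t,\zeta)=F_2+F_3+F_4+O(|\zeta|^5).
\]
Here $t$ is the periodic time along $\Gamma$, $\zeta\in\R^2$ are transverse
symplectic coordinates, and $F_j$ is homogeneous of degree $j$ in $\zeta$.
After a periodic linear change of variables, $F_2$ is a constant multiple of
$I=|\zeta|^2/2$. The coefficient $\tau$ is then a nonzero constant times the
average of $F_4$ over $t$ and over the circle $I=1$, plus an expression
which depends only on $F_2$ and $F_3$.

The parameter $\mu_4$ enters $H_{W_0}$ through the term $-\mu_4x\beta n^4$,
which vanishes to fourth order on $\Gamma$. So we can use the same
coordinates for all $\mu_4$. The terms $F_2$ and $F_3$ do not change, while
$F_4$ changes by
\[
-\mu_4\,(x\beta)(t)\,n_t(\zeta)^4,
\]
where $n_t$ is the linear part of $n$. On the support of $\beta$ we have
$p\neq0$, so the energy level projects submersively to the plane and
$n_t\neq0$. The average of $(x\beta)(t)\,n_t(\zeta)^4$ is therefore
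positive. Thus $\tau$ is a nonconstant affine function of $\mu_4$, and we
fix $\mu_4$ with $\tau\neq0$.

\smallskip
{\it Step 5: choice of $\eta$.}
On the support of the last term of (\ref{ansatz}) we have $\rho\geq a$ and
$|n|\leq\eta$. Differentiating there with $n$ fixed, we get
\[
\Phi_0=1+\rho^2+O(\eta),\qquad \partial_\rho\Phi_0=2\rho+O(\eta).
\]
We fix $\eta$ so small that both quantities are positive. Then (i) holds for
every $\delta\leq a$.

\smallskip
{\it Step 6: proof of (ii).}
Since $\partial_xW_0(0)=1$, the hypersurface $p_x=0$ is transverse to the
flow near $o$, and on it the equation $H_{W_0}=0$ determines $x$. We obtain
a local section of the flow in the energy level, with coordinates $(z,p_z)$
and area form $dz\wedge dp_z$. The same is true for every $W$ close to
$W_0$.

The orbit $\Gamma$ lies over $\{\rho\leq1\}$. So there is a small disc
$\Delta$ in the $(z,p_z)$-plane such that, for $W$ close to $W_0$, the orbit
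of each point of $\Delta$ follows $\Gamma$ once around and returns to the
section without leaving $\{\rho<2\}$. The return map $P_W:\Delta\to\R^2$ is
an area-preserving embedding, and $P_{W_0}$ has a fixed point of twist type
at $0$.

Take $\Delta_0$ and $\ell_0$ from Theorem \ref{moser}, and put
$\ell=\ell_0+2$. Then $P_W\to P_{W_0}$ in $C^{\ell_0}$ as $W\to W_0$ in
$C^\ell(B)$. Hence, for small $\gamma$, the map $P_W$ preserves a closed
region which contains $\Delta_0$ and is contained in $\Delta$. Consequently
every orbit through $\Delta_0$ stays over $\{\rho<2\}$ for all positive
times.

By transversality, there is a neighborhood $\mathcal O$ of $o$, independent
of $W$ near $W_0$, such that every point of $\mathcal O\cap\{H_W=0\}$ is
joined to $\Delta_0$ by a short piece of orbit, forwards or backwards in
time. Finally, a point of $\{H_W=0\}$ with $\rho\leq\delta$ satisfies
\[
|p|^2=2W\leq C\delta+2\gamma ,
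\]
where $C$ depends only on $\Phi_0$. If $\delta$ and $\gamma$ are small, all
such points belong to $\mathcal O$. This proves (ii).
\end{proof}

\section{Stable maxima for nonholonomic mechanical systems}

We now place copies of the trap on a sequence of scales tending to zero.

\begin{theorem}\label{main}
For every $m\geq1$ there is a symmetric potential
$V\in C^\infty(\R^{2m+1})$, real analytic outside the origin, such that:
\begin{enumerate}
\item[(i)] $V(0)=0$, and $V<0$ at all other points;
\item[(ii)] the origin is the only critical point of $V$;
\item[(iii)] the origin is a Lyapunov stable equilibrium of the Heisenberg
system (\ref{heis}).
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1: a smooth function.}
Take $\Phi_0,\delta,\gamma,\ell$ from Theorem \ref{trap}. For $j\geq0$ put
\[
\varepsilon_j=(\delta/4)^j,\qquad \kappa_j=20^{-j^2},\qquad
\Psi_j(w)=\kappa_j\,\Phi_0(w/\varepsilon_j).
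\]
The set $B\setminus\{0\}$ is the union of the annuli
\[
S_j=\{\delta\varepsilon_j\leq\rho\leq2\varepsilon_j\},\qquad
G_j=\{\delta\varepsilon_j/2\leq\rho\leq\delta\varepsilon_j\}
=\{2\varepsilon_{j+1}\leq\rho\leq4\varepsilon_{j+1}\}.
\]
Let $\psi$ be a smooth nondecreasing function, equal to $0$ on a
neighborhood of $(-\infty,\delta/2]$ and to $1$ on a neighborhood of
$[\delta,\infty)$. Define $\Psi$ on $\R^2\setminus\{0\}$ by $\Psi=\Psi_0$
outside $B$, and
\[
\Psi=\Psi_j\ \text{ on } S_j,\qquad
\Psi=\psi(\rho/\varepsilon_j)\,\Psi_j+
\bigl(1-\psi(\rho/\varepsilon_j)\bigr)\Psi_{j+1}\ \text{ on } G_j .
\]
This function is smooth and positive. On $G_j$ we have
\[
\Psi_{j+1}=\kappa_{j+1}(1+\rho^2/\varepsilon_{j+1}^2)\leq17\kappa_{j+1}
<\kappa_j\leq\kappa_j(1+\rho^2/\varepsilon_j^2)=\Psi_j ,
\]
so there $\Psi$ is a function of $\rho$ with positive derivative. Combining
this with Theorem \ref{trap}(i) and with $\rho(0,z)=|z|$, we find that on
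$\R^2\setminus\{0\}$
\begin{equation}\label{open}
\Psi>0,\qquad d\Psi\neq0,\qquad \Psi_z\neq0\ \text{ where } x=0 .
\end{equation}

\smallskip
{\it Step 2: the potential.}
We use Whitney's approximation theorem \cite{Whitney1}: given a smooth
function $\Psi$ and a continuous function $e>0$ on an open set, there is a
real analytic function $\Phi$ on that set such that, at each point $w$, all
derivatives of $\Phi-\Psi$ of order at most $1/e(w)$ are smaller than $e(w)$
in absolute value. Choosing $e$ small enough on $\R^2\setminus\{0\}$, we
obtain an analytic function $\Phi$ which satisfies (\ref{open}) and for
which the functions
\[
h_j(w)=\kappa_j^{-1}(\Phi-\Psi)(\varepsilon_jw),\qquad j\geq1,
\]
have $C^j$-norm at most $1/j$ on $\{\delta/2\leq\rho\leq2\}$.

For each fixed $r$, the derivatives of order $r$ of $\Phi$ on $S_j\cup G_j$
are $O(\kappa_j\varepsilon_j^{-r})$ as $j\to\infty$. This tends to zero
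faster than every power of $\varepsilon_j$. Hence, putting $\Phi(0)=0$, we
get a smooth function on $\R^2$ which is flat at the origin.

Let $V(q,z)=-\Phi(x,z)$. It is smooth, it is analytic outside the origin,
and it satisfies (i). Where $q\neq0$ the map $(q,z)\mapsto w$ is a
submersion, so $dV\neq0$. Where $q=0$ and $z\neq0$ we have
$V_z=-\Phi_z(0,z)\neq0$. This proves (ii).

\smallskip
{\it Step 3: rescaling.}
The functions $\Phi_j=\Phi_0+\psi(\rho)\,h_j$, $j\geq1$, are smooth on $B$
and converge to $\Phi_0$ in $C^\ell(B)$. Moreover,
\[
\Phi(\varepsilon_jw)=\kappa_j\Phi_j(w)\qquad
\text{for }\ \delta\leq\rho(w)\leq2 .
\]
Consider a motion of (\ref{heis}) with constants $E$ and $c$. By Theorem
\ref{reduction}, as long as $w(t)\in S_j$, the curve $w/\varepsilon_j$,
parametrized by the time $t\sqrt{2\kappa_j/\varepsilon_j}$, is a
$W_{j,E,c}$-trajectory, where
\begin{equation}\label{scaled}
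W_{j,E,c}=\frac{N(\varepsilon_jx)}{2\varepsilon_j}
\left(\frac{E}{\kappa_j}+\Phi_j\right)
-\frac{c}{4\varepsilon_j\kappa_j(1+\varepsilon_jx)^2}.
\end{equation}
For large $j$ this function is smooth on all of $B$. Since
$N(x)=2x+O(x^2)$, we have $W_{j,0,0}\to x\Phi_0$ in $C^\ell(B)$. Therefore,
for every sufficiently large $j$ there is $e_j\in(0,\kappa_j)$ such that
\begin{equation}\label{close}
\|W_{j,E,c}-x\Phi_0\|_{C^\ell(B)}<\gamma\qquad
\text{whenever }\ |E|<e_j,\ |c|<e_j .
\end{equation}

\smallskip
{\it Step 4: stability.}
Fix such a $j$. The functions $E$, $c$ and $\rho(w)$ are continuous on the
phase space and vanish at the equilibrium. So the inequalities
\[
|E|<e_j,\qquad |c|<e_j,\qquad \rho(w)<\delta\varepsilon_j
\]
define a neighborhood $\mathcal U_j$ of the equilibrium.

Suppose that a motion starting in $\mathcal U_j$ reaches
$\rho=2\varepsilon_j$, for the first time at $t_1>0$. Let $t_0$ be the last
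time before $t_1$ at which $\rho=\delta\varepsilon_j$. On $[t_0,t_1]$ we
have $w(t)\in S_j$. By Step 3 we obtain a $W_{j,E,c}$-trajectory going from
$\rho=\delta$ to $\rho=2$. In view of (\ref{close}), this contradicts
Theorem \ref{trap}(ii).

Thus every motion starting in $\mathcal U_j$ satisfies
\[
\rho(w(t))<2\varepsilon_j,\qquad
\frac12\left(|\dot q|^2+\dot z^2\right)=E+\Phi
\leq\kappa_j+\max_{\rho\leq2\varepsilon_j}\Phi
\]
for $t\geq0$. In particular it remains in a compact set and exists for all
positive times. As $j\to\infty$, the sets defined by these two bounds shrink
to the equilibrium. This proves (iii).
\end{proof}

\begin{remark}
The restriction of $V$ to the constraint plane $z=0$ at the origin also has
a strict maximum. So, for smooth potentials, the instability conjectured in
\cite{Vinner} fails even when ``no minimum'' is strengthened to ``strict
maximum''. The dimension three is the smallest possible, since every
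distribution of constant rank on a curve or a surface is integrable. By
Darboux's theorem, the example can be transplanted to a neighborhood of any
point of any contact manifold, with a suitable kinetic energy.
\end{remark}

\subsection{Potentials which are not flat}

The potential of Theorem \ref{main} fails to be analytic at only one point.
We now show that this cannot be avoided in the symmetric class. The proof
follows Kozlov's idea of looking for a motion asymptotic to a ray
\cite{Kozlov,KF}, which we apply to the planar system.

\begin{theorem}\label{unstable}
Let $V=-\Phi(x,z)$ be a symmetric potential with a critical point at the
origin and $V(0)=0$. Suppose that the first nonzero homogeneous form
$\Phi^{(d)}$ in the Taylor series of $\Phi$ is positive at some point with
$x>0$. Then the origin is an unstable equilibrium of (\ref{heis}).
\end{theorem}

\begin{proof}
Take $E=c=0$ in (\ref{W}), so that $W=N\Phi=2x\Phi^{(d)}+O(|w|^{d+2})$,
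where $d$ is the degree of $\Phi^{(d)}$. In polar coordinates
$w=s(\cos\theta,\sin\theta)$ we can write $W=s^{d+1}U(s,\theta)$, with $U$
smooth across $s=0$. The function $U(0,\cdot)$ vanishes at $\pm\pi/2$ and is
positive somewhere in between. So its restriction to $[-\pi/2,\pi/2]$ has a
positive maximum at an interior point $\theta_0$.

Let $\varphi$ be the angle from the radial direction to the tangent of a
curve, and let a prime denote differentiation with respect to the parameter
$\int|dw|/s$. Equation (\ref{curv}) is equivalent to
\[
s'=s\cos\varphi,\qquad \theta'=\sin\varphi,\qquad
\varphi'=-\left(\frac{d+3}{2}+\frac{sU_s}{2U}\right)\sin\varphi
+\frac{U_\theta}{2U}\cos\varphi .
\]
This system is smooth near its equilibrium $(0,\theta_0,0)$. The plane $s=0$
is invariant, and the linearization acts on the quotient by this plane with
eigenvalue $1$. Hence the unstable manifold is transverse to the plane, and
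it contains a solution with $s>0$. We obtain a $W$-trajectory in $x>0$ which
tends to $w=0$ in the past.

Take a point $(w,\dot w)$ of this trajectory. Choose $q$ with
$|q|^2=(1+x)^2-1$ and put
\[
\dot q=\frac{R\dot x\,q+\dot z\,iq}{|q|^2}.
\]
These data satisfy the constraint, project to $(w,\dot w)$ and have $c=0$.
From $N(E+\Phi)=\frac12|\dot w|^2=N\Phi$ we get $E=0$. By Theorem
\ref{reduction} and uniqueness, the corresponding motion projects to our
trajectory. In the past its position tends to the origin, and its kinetic
energy $\Phi(w)$ tends to zero. Thus one fixed state, different from the
equilibrium, is reached from states arbitrarily close to the equilibrium.
\end{proof}

\begin{corollary}\label{sharp}
Let $V$ be a symmetric potential with a local maximum at the origin. If $V$
is not flat at the origin, or if $V$ is real analytic near the origin, then
the equilibrium of (\ref{heis}) is unstable.
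\end{corollary}

\begin{proof}
We may assume that $V(0)=0$, so that $\Phi\geq0$ near the origin in
$x\geq0$. If $V$ is not flat, neither is $\Phi$. Its first nonzero form is
then nonnegative on the half-plane $x>0$ and cannot vanish identically
there, so Theorem \ref{unstable} applies. If $V$ is analytic and flat, it is
constant near the origin. In this case $(q,z)=(tv,0)$ is a motion near the
origin for every $v\in\C^m$, and the equilibrium is again unstable.
\end{proof}

\begin{remark}
Corollary \ref{sharp} relies on the symmetry. We do not know whether an
analytic nonholonomic system without it can have a stable maximum.
\end{remark}

\subsection{An application to rigid body motion}

The proof of stability in Theorem \ref{main} uses the factor $N$ only
through its leading term $2x$. It therefore applies to other systems with a
reduction of the same form.

\begin{example}[The Suslov top, continued]
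In Example \ref{suslov}, take for $\Phi$ the function constructed in the
proof of Theorem \ref{main}. On $S^3$ we have $w=0$ only at $u=(1,0)$, so
this point is a strict maximum of $V=-\Phi$. By (\ref{Wsuslov}), formula
(\ref{scaled}) is replaced by
\[
W_{j,E}=\left(x-\frac{\varepsilon_j}{2}(x^2+z^2)\right)
\left(\frac{E}{\kappa_j}+\Phi_j\right).
\]
Again $W_{j,0}\to x\Phi_0$ in $C^\ell(B)$, and Step 4 of the proof applies
without change. Stability is a local property, so we may transfer $V$ to a
neighborhood of the corresponding point of $SO(3)$ and extend it smoothly.
We conclude that the axially symmetric Suslov top also admits a smooth
potential with a Lyapunov stable strict maximum.
\end{example}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, {\it Mathematical Methods of Classical
Mechanics}, 2nd ed., Springer, New York, 1989.

\bibitem{BBM} I.~A. Bizyaev, A.~V. Borisov and I.~S. Mamaev,
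Hamiltonization of elementary nonholonomic systems, {\it Russ. J. Math.
Phys.} {\bf 22} (2015), 444--453; arXiv:1601.00884.

\bibitem{Bloch} A.~M. Bloch, {\it Nonholonomic Mechanics and Control},
Springer, New York, 2003.

\bibitem{CVDO} V. \v{C}ovi\'c, M. Veskovi\'c, D. Djuri\'c and
A. Obradovi\'c, On the stability of equilibria of nonholonomic systems with
nonlinear constraints, {\it Appl. Math. Mech. (English Ed.)} {\bf 31}
(2010).

\bibitem{EP} A. Enciso and D. Peralta-Salas, Stability and instability for
particle dynamics in magnetic fields, arXiv:2610.27893.

\bibitem{Hagedorn} P. Hagedorn, Die Umkehrung der Stabilit\"atss\"atze von
Lagrange-Dirichlet und Routh, {\it Arch. Rational Mech. Anal.} {\bf 42}
(1971), 281--316.

\bibitem{KT} W. Klingenberg and F. Takens, Generic properties of geodesic
flows, {\it Math. Ann.} {\bf 197} (1972), 323--334.

\bibitem{Kozlov} V.~V. Kozlov, On the stability of equilibria of
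nonholonomic systems, {\it Dokl. Akad. Nauk SSSR} {\bf 288} (1986),
289--291.

\bibitem{KF} V.~V. Kozlov and S.~D. Furta, {\it Asymptotic Solutions of
Strongly Nonlinear Systems of Differential Equations}, Springer, Heidelberg,
2013.

\bibitem{Moser} J. Moser, On invariant curves of area-preserving mappings of
an annulus, {\it Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962),
1--20.

\bibitem{Negrini} P. Negrini, On the inversion of Lagrange-Dirichlet
theorem, {\it Resenhas IME-USP} {\bf 2} (1995), 83--114.

\bibitem{NF} Ju.~I. Neimark and N.~A. Fufaev, {\it Dynamics of Nonholonomic
Systems}, Amer. Math. Soc., Providence, 1972.

\bibitem{Painleve} P. Painlev\'e, Sur la stabilit\'e de l'\'equilibre, {\it
C. R. Acad. Sci. Paris} {\bf 138} (1904), 1555--1557.

\bibitem{Res} Resolution of the converse Lagrange-Dirichlet conjecture:
Stability classification for locally definable potentials, preprint,
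arXiv:2612.37970.

\bibitem{SM} C.~L. Siegel and J.~K. Moser, {\it Lectures on Celestial
Mechanics}, Springer, Berlin, 1971.

\bibitem{Sos} S.~P. Sosnyts'kyi, On the Hamilton action function for
nonholonomic systems and its application to the investigation of stability
(Ukrainian), {\it Ukra\"{\i}n. Mat. Zh.} {\bf 51} (1999).

\bibitem{Taliaferro} S.~D. Taliaferro, Instability of an equilibrium in a
potential field, {\it Arch. Rational Mech. Anal.} {\bf 109} (1990),
183--194.

\bibitem{Vinner} G.~M. Vinner, Asymptotic motions of mechanical systems with
non-holonomic constraints, {\it J. Appl. Math. Mech.} {\bf 53} (1989).

\bibitem{Whitney1} H. Whitney, Analytic extensions of differentiable
functions defined in closed sets, {\it Trans. Amer. Math. Soc.} {\bf 36}
(1934), 63--89.

\bibitem{Whitney2} H. Whitney, Differentiable even functions, {\it Duke
Math. J.} {\bf 10} (1943), 159--160.

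\bibitem{Yuan} X. Yuan, Zero-energy asymptotic motions and Arnold's
instability problem, arXiv:2611.19880.

\end{thebibliography}

\end{document}
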